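\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\tg}{\mathrm{tg}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
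\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Heights of motives and the Tate conjecture at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Kato's height takes only finitely many values on any isogeny class of motives. Finiteness of motives of bounded height within isogeny classes is then equivalent to the integral Tate and semisimplicity conjectures at all primes, with no condition on the reduction. Kato's original finiteness conjecture is false, because his height contains a conductor term. For semi-stable motives, his height agrees with the height defined by Breuil--Kisin modules up to an error of the size of this term.
\end{abstract}

\begin{para}
In \cite{Ka1}, Kato extended the Faltings height to pure motives with integral coefficients over a number field $K$. He conjectured that only finitely many semi-stable motives of a given type have bounded height (\cite[Conjecture 4.2]{Ka1}). From this he deduced (\cite[Proposition 4.4]{Ka1}) that
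$$\Z_p\otimes \Hom(M,M')\to \Hom_{G_K}(T_p,T'_p)$$
is bijective under three conditions: $M$ and $M'$ are crystalline above $p$, the prime $p$ is unramified in $K$, and the Hodge filtration is in the Fontaine--Laffaille range.

We remove the three conditions and determine which finiteness is needed. Throughout, $h$ is the height of \cite{Ka1}.

\medskip

(A) Finiteness of motives of bounded height in the single isogeny class of $M\oplus M$ is \emph{equivalent} to the Tate and semisimplicity conjectures for $M$ at every prime $p$, together with their versions modulo $p$ for almost all $p$ (Theorem \ref{tate}).

\smallskip

(B) For every motive, whatever its reduction, $h$ takes finitely many values on its isogeny class (Theorem \ref{isog}). This is the unconditional result behind (A).

\smallskip

(C) Conjecture 4.2 of \cite{Ka1} is false, over every number field and in every weight (Corollary \ref{false}). So its replacement by a weaker hypothesis is necessary. For example, there are semi-stable elliptic curves $E$ over $\Q$, with Faltings height $h_F(E)$ and conductor $N_E\to\infty$, such that
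$$h(H^1(E))=h_F(E)-\log N_E+O(1)=-\tfrac{11}{12}\log N_E+O(1).$$

\smallskip

(D) Let $h_\star$ be the height of \cite{Ka2}, which is defined by Breuil--Kisin lattices. On semi-stable motives of a fixed type over $K$,
$$h(M)=h_\star(M)+O(1+n(M)),$$
where $n(M)$ is the sum of $\log N(v)$ over the places $v$ of bad reduction (Theorem \ref{compare}). By (C), the order of the error term is best possible.

\medskip

The Tate conjecture itself is not proved here.
\end{para}

\begin{para}
The closest earlier work is that of Koshikawa \cite{Ko}. He replaced Kato's lattices, which come from Galois cohomology, by lattices coming from Breuil--Kisin modules, and noted that the two may differ. He proved the analogue of (B) for his height and for semi-stable motives, and discussed the corresponding finiteness conjecture. Kato adopted Koshikawa's method in \cite{Ka2}, and Lin \cite{Lin} studied Koshikawa's height on isogeny classes over $\bar\Q$. Our counterexample does not affect the conjectures on these later heights.

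Our main tool is a formula for Kato's lattice in terms of Iwasawa theory over the unramified $\Z_p$-extension (Proposition \ref{det}). It uses an unramified analogue of the exponential map of Perrin-Riou \cite{PR}. For related uses of unramified towers, see \cite{LZ} and \cite[\S2.4]{Wa}. The treatment of large primes in (B) follows Faltings \cite{Fa}, and the passage from (B) to (A) is the argument of Tate, Zarhin and Faltings (\cite{Fa}, \cite{Za}).
\end{para}

\begin{para}
A motive is a motive of some weight $w$ in the semisimple category of Andr\'e \cite{An}, which is Grothendieck's category if the standard conjectures hold. A $\Z$-motive $M=(M,T)$ is a motive with a Galois stable $\hat\Z$-lattice $T=\prod_pT_p$ in its adelic realization. Two $\Z$-motives over $K$ are isogenous if the underlying motives over $K$ are isomorphic. Heights depend only on realizations, so (B), (C), (D) also hold for Grothendieck motives. The same is true of (A) whenever $\Q\otimes\End(M)$ is semisimple.

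For lattices $L,L'$ over a discrete valuation ring in the same vector space, we put $[L:L']=\length(L/L'')-\length(L'/L'')$, where $L''=L\cap L'$.
\end{para}

\section{Hodge theory}

\begin{para}\label{metric}
Let $H$ be a $\Z$-Hodge structure of weight $w$, and let $L(H)=\bigotimes_r(\det H^{r,w-r})^{\otimes r}$. For $s\in L(H)$, the element $s\otimes\bar s$ lies in $(\det H_\C)^{\otimes w}$, so it is $z$ times a basis of $(\det H_\Z)^{\otimes w}$ for some $z\in\C$. The metric of \cite[\S1]{Ka1} is $|s|=|z|^{1/2}$. Replacing $H_\Z$ by a sublattice of index $n$ multiplies it by $n^{-w/2}$.
\end{para}

\begin{lem}\label{arch}
Let $E$ be an elliptic curve over $\C$, let $0\ne\omega\in H^{1,0}$, and let $\eta\in H^{0,1}$ be dual to $\omega$ for the de Rham pairing. Put
$$\varepsilon=\bigotimes_{j=0}^k(\omega^j\eta^{k-j})^{\otimes(j-m)}\in L(\Sym^kH^1(E)(m)),\qquad \|\omega\|^2=\Bigl|\int_E\omega\wedge\bar\omega\Bigr|.$$
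Then $|\varepsilon|=C\|\omega\|^{\binom{k+2}{3}}$, where $C$ depends only on $k$ and $m$.
\end{lem}

\begin{proof}
Replacing $(\omega,\eta)$ by $(z\omega,z^{-1}\eta)$ multiplies $\varepsilon$ by $z$ to the power $\sum_j(j-m)(2j-k)=\binom{k+2}{3}$. So we may assume $|\bar\omega/\eta|=1$, which fixes $\|\omega\|$. Then, up to a factor of absolute value $1$, $\varepsilon\otimes\bar\varepsilon$ is the $w$-th power of $\bigwedge_j\omega^j\eta^{k-j}$. This is a fixed power of $2\pi i$ times an integral basis.
\end{proof}

\section{$p$-adic Hodge theory}

\begin{para}
Let $G=G_{\Q_p}$, and let $T$ be a stable lattice in a de Rham representation $V$ of $G$. Put $D=D_\crys(V)$ and $\tg(V)=D_\dR(V)/\Fil^0$, and let $\iota:D\to\tg(V)$ be the natural map. By \cite{BK}, the sequence
\begin{equation}\label{BK}
0\to H^0(G,V)\to D\xrightarrow{(1-\varphi,\,\iota)}D\oplus\tg(V)\to H^1_f(G,V)\to0
\end{equation}
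is exact. Let $H^1_{cf}(G,T)\subset H^1_f(G,T)$ be the intersection of the images of the trace maps from $H^1_f$ of all finite unramified extensions. Kato's lattice is
$$L_0(T)=\det H^1_{cf}(G,T)\otimes(\det H^0(G,T))^{-1}\subset\det\tg(V).$$
Here the two copies of $D$ in \eqref{BK} are cancelled by the identity map, and the determinants over $\Z_p$ take torsion into account. Put $L_r(T)=L_0(T(r))$. For a finite extension of $\Q_p$, all the constructions of this section are applied to the induced representation, as in \cite[2.8]{Ka1}.
\end{para}

\begin{para}\label{FL}
Suppose that $V$ is a crystalline representation of an unramified extension of $\Q_p$, that its Hodge filtration jumps only in $[a,b-1]$, and that $p>b-a+2$. Let $\cD(T)\subset D_\dR(V)$ be the Fontaine--Laffaille lattice \cite{FL}. By \cite[2.7]{Ka1} and \cite[Lemma 4.5]{BK},
$$L_r(T)={\det}_{\Z_p}\bigl(\cD(T)/\Fil^r\cD(T)\bigr)\qquad(a<r\le b).$$
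\end{para}

\begin{para}
Let $F_n/\Q_p$ be the unramified extension of degree $p^n$, with ring of integers $O_n$ and Galois group $\Gamma_n$. Let $\La=\varprojlim\Z_p[\Gamma_n]$, on which $G$ acts by multiplication, and let $\gamma\in\La$ be the geometric Frobenius. The localization $R$ of $\La$ at $p\La$ is a discrete valuation ring with uniformizer $p$. Let $\cK$ be its field of fractions. The letter $g$ denotes a distinguished polynomial in $\gamma-1$. Put
$$I(T)=H^1(G,T\otimes\La)=\varprojlim H^1(F_n,T),\qquad I_f(T)=\varprojlim H^1_f(F_n,T).$$

We recall the standard properties of Iwasawa cohomology, which hold for any representation $T$ of finite type over $\Z_p$. The group $H^0(G,T\otimes\La)$ is zero. The group $H^2(G,T\otimes\La)$ is of finite type over $\Z_p$, by local duality. The $\La$-module $I(T)$ is of finite type and has the same rank as $T$, by the Euler characteristic formula. Consequently \emph{the functor $I(T)_R=R\otimes_\La I(T)$ is exact}. If $T$ is a lattice, $I(T)_R$ is free over $R$, and
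\begin{equation}\label{control}
I(T)[g]\cong H^0(G,T\otimes\La/g),\qquad I(T)/g\subset H^1(G,T\otimes\La/g).
\end{equation}

Choose trace compatible elements $\theta_n\in O_n$ with $\theta_0=1$. They generate normal integral bases. For a $\Z_p[\Gamma_n]$-module $U$, the map $x\mapsto\sum_{s\in\Gamma_n}s\theta_n\otimes sx$ identifies $U$ with $(W(\bar\F_p)\otimes U)^G$, and $\gamma$ with $\varphi\otimes1$. In the limit, the same holds for every $\La$-module $U$ of finite type over $\Z_p$. Thus $D_\crys(V\otimes U)=U\otimes D$, with Frobenius $\gamma\varphi$, and $\tg(V\otimes U)=U\otimes\tg(V)$.
\end{para}

\begin{prop}\label{big}
There is an exact sequence of $\La$-modules, natural in $V$,
$$0\to\La\otimes D\xrightarrow{\beta=(1-\gamma\varphi,\,\iota)}\La\otimes(D\oplus\tg(V))\xrightarrow{\ \alpha\ }I_f(T)[1/p]\to0,$$
whose maps reduce modulo each $g$ to those of \eqref{BK} for $V\otimes\La/g$. The $\La$-module $I(T)/I_f(T)$ is torsion free.
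\end{prop}

\begin{proof}
Take $m$ so large that $D\subset B\otimes V$ and $\tg(V)\subset(B/\Fil^0)\otimes V$, where $B=t^{-m}B^+_\crys$. By \cite[5.3.7]{Fo}, we have an exact sequence of Banach spaces
$$0\to V\to B\otimes V\xrightarrow{(1-\varphi,\,1)}(B\oplus B/\Fil^0)\otimes V\to0.$$
Pull it back to $W(\bar\F_p)\otimes(D\oplus\tg(V))$. The middle term of the new sequence has a bounded open $G$-stable lattice whose intersection with $V$ is $T$. By the open mapping theorem, its image contains $W(\bar\F_p)\otimes P$ for some lattice $P$ in $D\oplus\tg(V)$. This gives an exact sequence of $G$-modules
$$0\to T\to\cE\to W(\bar\F_p)\otimes P\to0.$$
It stays exact after tensoring with $U$, and gives connecting maps $U\otimes P\to H^1(G,T\otimes U)$ which are natural in $U$. Take the limit over the finite quotients $U$ of $\La$ and invert $p$. We obtain $\alpha$, with values in $I_f(T)[1/p]$ and with the stated reductions.

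The ring $\La[1/p]$ is principal, and $\bigcap_ggY=0$ for each module $Y$ of finite type over it. Put $Y=I(T)[1/p]$. By \eqref{control}, a map to $Y$ is determined by its images in the groups $H^1(G,V\otimes\La/g)$. Hence $\alpha$ is natural and $\alpha\beta=0$. The map $\beta$ is injective because $\det(1-\gamma\varphi)\ne0$. Let $C$ be its cokernel. By \eqref{BK}, each map $C/g\to Y/g$ is injective, so $C\subset Y$. By \eqref{BK} and \eqref{control}, both $C[g]$ and $Y[g]$ have the dimension of $H^0(G,V\otimes\La/g)$. The snake lemma now gives $(Y/C)[g]=0$, so $Y/C$ is free.

By \eqref{BK} again, an element of $I_f(T)[1/p]$ lies in $C+(\gamma^{p^n}-1)Y$ for every $n$. Since $Y/C$ is free, it lies in $C$. Finally, $I(T)/I_f(T)$ has no $p$-torsion by the definition of $H^1_f$, so it embeds in $Y/C$.
\end{proof}

\begin{para}\label{X}
Since $1-\gamma\varphi$ is invertible over $\cK$, the restriction of $\alpha$ to $\tg(V)$ gives an isomorphism $\Exp:\cK\otimes\tg(V)\to\cK\otimes_\La I_f(T)$. We define an $R$-lattice in $\cK\otimes\tg(V)$ by
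$$X(T)=\Exp^{-1}(I_f(T)_R)=\Exp^{-1}(I(T)_R).$$
The second description shows that $X$ is left exact on short exact sequences of lattices. If $\Fil^0D_\dR(V)=0$, then $X(T)\cong I(T)_R$ by comparison of ranks. So $X$ is exact on such lattices.
\end{para}

\begin{prop}\label{det}
The group $H^1_{cf}(G,T)$ has finite index in $H^1_f(G,T)$, and
$$R\otimes L_0(T)=p^{-\nu(V)}\,{\det}_RX(T),\qquad\nu(V)=\sum_\lambda\max(0,-\lambda),$$
where $\lambda$ runs over the slopes of $\varphi$ on $D_\crys(V)$, with multiplicity. In particular, $[L_0(T):L_0(T')]=[X(T):X(T')]$ for any two stable lattices in $V$.
\end{prop}

\begin{proof}
Trace maps of degree prime to $p$ are surjective. So, by compactness, $H^1_{cf}(G,T)$ is the image of $I_f(T)$. Since $I(T)/I_f(T)$ is torsion free, \eqref{control} gives
$$I_f(T)/(\gamma-1)=H^1_{cf}(G,T),\qquad I_f(T)[\gamma-1]=H^0(G,T).$$
The finiteness of the index follows from Proposition \ref{big}.

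The resolution in Proposition \ref{big} gives a second identification of $I_f(T)[\gamma-1]\otimes\Q$ with $H^0(G,V)$. It agrees with the first up to sign. Indeed, by naturality it is enough to check this for $V=\Q_p$. Then $I_f(T)[1/p]$ embeds in $H^1(G,\Q_p)$, and both identifications send $1$ to an unramified homomorphism with value $\pm1$ on Frobenius.

The resolution makes $\det_\La I_f(T)$ a free $\La$-submodule of $\La\otimes\det\tg(V)$ which generates it over $\La[1/p]$. Since $\La[1/p]^\times=p^\Z\La^\times$, this submodule is $\La\otimes L$ for a $\Z_p$-lattice $L$. Derived base change along $\gamma\mapsto1$ shows that $L=L_0(T)$. Base change to $R$ gives
$$R\otimes L=\det(1-\gamma\varphi\mid D)\cdot{\det}_RX(T).$$
The valuation in $\cK$ of a polynomial in $\gamma$ is the least valuation of its coefficients. For $\det(1-\gamma\varphi)$ this is $-\nu(V)$.
\end{proof}

The failure of exactness of $X$ is bounded in the following sense.

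\begin{lem}\label{almost}
Let $\cA$ be a $\Z_p$-algebra which is free of finite rank as a module. Let $G\to\cA^\times$ be a continuous homomorphism for which the left module $\cA_\Q=\cA[1/p]$ is de Rham. Then there is an integer $c$ such that, for every surjection $T\to T''$ of $\cA$-modules which are free of finite rank over $\Z_p$, the cokernel of $X(T)\to X(T'')$ is killed by $p^c$.
\end{lem}

\begin{proof}
On $\cA_\Q$-modules of finite type, $\Exp:\cK\otimes\tg(V)\to\cK\otimes_\La I(T)$ is an injective morphism of exact functors, so its cokernel is exact. Each of these three functors is the tensor product with its value on $\cA_\Q$. Hence the value $Q$ of the cokernel on $\cA_\Q$ is flat over $\cA_\Q$.

Now $Q$ is a right module of finite type over the finite dimensional $\cK$-algebra $\cK\otimes\cA_\Q$. The radical of this algebra is $\cK\otimes J$, where $J$ is the radical of $\cA_\Q$, and
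$$\mathrm{Tor}_1^{\cK\otimes\cA_\Q}(Q,\cK\otimes\cA_\Q/J)=\mathrm{Tor}_1^{\cA_\Q}(Q,\cA_\Q/J)=0.$$
So $Q$ is projective, and $\Exp$ has a $\cK$-linear retraction $\rho$ which is natural in $V$.

Choose $c$ with $p^c\rho(I(\cA)_R)\subset X(\cA)$. Since $T$ is a quotient of a free $\cA$-module and $I(\ )_R$ is exact, $p^c\rho(I(T)_R)\subset X(T)$. Given $x\in X(T'')$, lift $\Exp(x)$ to $y\in I(T)_R$. Then $p^c\rho(y)\in X(T)$ lifts $p^cx$.
\end{proof}

\section{Semi-stable representations}

\begin{para}\label{ss}
This section is used only for (D). Here $K$ is a finite extension of $\Q_p$ with ramification index $e$, and $W$ is the ring of Witt vectors of its residue field. Let $\pi$ be a uniformizer, with Eisenstein polynomial $f$. Let $T$ be a lattice of rank $d$ in a semi-stable representation $V$ of $G_K$ whose Hodge filtration jumps only in $[0,m]$. Put $D=D_\st(V)$ and $A=A_\crys$.

The letter $c$ denotes integers, possibly different at each occurrence, which depend only on $e,d,m$, \emph{and not on $p$}. We write $L\sim L'$ if $p^cL\subset L'\subset p^{-c}L$.

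Let $S$ be the $p$-adically completed divided power envelope of $W[u]$ along $f$, embedded in $A$ by $u\mapsto[\pi^\flat]$. Write $B^+_\st=B^+_\crys[\ell]$ with $\ell=\log([\pi^\flat]/\pi)$. For $x\in D$, let $\bar x\in B^+_\crys\otimes V$ be its constant term. With $N=d/d\ell$, we have $\bar x=\exp(-\ell N)x$. We use the following results of Kisin \cite{Ki} and Liu (see \cite[\S\S2.1, 2.3, 3.1]{Liu}, applied to the dual of $T$). The Breuil--Kisin module of $T$ gives a free $S$-module $\cM$, compatible with unramified base change, such that
\begin{equation}\label{sandwich}
\cM[1/p]=S\otimes_W\bar D,\qquad t^mA\otimes T\subset A\otimes_S\cM\subset A\otimes T.
\end{equation}
In a suitable basis of $\cM$, the matrix $Z$ of $\varphi$ has entries in $W[[u]]$, and $p^mZ^{-1}$ has entries in $S$.

Let $\cD(T)\subset D_\dR(V)$ be the image of $\cM$ under $u\mapsto\pi$. This is Koshikawa's lattice. In the situation of \ref{FL}, it is the Fontaine--Laffaille lattice (\cite[\S2.6]{Ko}).

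We need two elementary facts. Write $\Fil^j$ for $t^jB^+_\dR$. First,
\begin{equation}\label{t}
\text{if $\lambda\in K$ and $\lambda t^j\in A+\Fil^{j+1}$, then $v_p(\lambda)\ge-2j$.}
\end{equation}
Indeed, $\gr^jA$ is generated by $\xi^j/j!$, where $\xi=f([\pi^\flat])$, and $t/\xi$ has valuation $1/(p-1)$ modulo $\Fil^1$.

Second, the ring $A'=A+\Fil^{m+1}$ contains $p^cO_K$ and $p^c\ell$. To see this, put $z=[\pi^\flat]-\pi$. Since $v_p(f'(\pi))\le e$, inverting the series $\xi=f(\pi+z)$ gives $z\in p^{-c}\xi O_K[\xi]+\Fil^{m+1}$. As $O_K=\sum_{i<e}W\pi^i$, induction on $j$ gives $p^cO_K\subset A+\Fil^j$ for $1\le j\le m+1$. Finally, $\ell=\log(1+z/\pi)$.
\end{para}

\begin{lem}\label{norms}
Let $D^\circ=\{x\in D\mid\bar x\in A\otimes T\}$, and let $0<r\le m$.

(1) We have $p^ct^mT\subset A\otimes\bar D^\circ$ and $O_KD^\circ\sim\cD(T)$. Up to $\sim$, the lattice $D^\circ$ is compatible with unramified base change.

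(2) We have $p^c\cD(T)\subset(A+\Fil^r)\otimes T$. Conversely, if $x\in D_\dR(V)$ lies in $(A+\Fil^r)\otimes T$, then $p^cx\in\cD(T)+\Fil^rD_\dR(V)$.
\end{lem}

\begin{proof}
(1) We use Dwork's argument. Let $Z_0=Z(0)$ and
$$Y_n=Z\varphi(Z)\cdots\varphi^n(Z)\cdot\bigl(Z_0\varphi(Z_0)\cdots\varphi^n(Z_0)\bigr)^{-1},\qquad Y_{-1}=1.$$
The entries of $Y_n-Y_{n-1}$ and of $Y_n^{-1}-Y_{n-1}^{-1}$ lie in $p^{-m(n+1)}u^{p^n}S$. The element $u^{p^n}$ is divisible in $S$ by $\lfloor p^n/e\rfloor!$, whose valuation is at least $2^{n-1}/e-1$. So $Y=\lim Y_n$ and its inverse have entries in $p^{-c}S$.

The matrix $Y$ describes the unique $\varphi$-equivariant section of the specialization of $\cM[1/p]$ at $u=0$ (\cite[6.2.1.1]{Br}). Hence its columns span $\bar D_1$ for a lattice $D_1\subset D$, and $S\otimes\bar D_1\sim\cM$. By \eqref{sandwich} and \eqref{t}, $D_1\sim D^\circ$. This proves (1).

(2) Since $\pi$ is not a $p$-th power in $K$, there is $s\in G_K$ with $s\ell=\ell+\kappa t$ and $\kappa\in\Z_p^\times$. Then $s\bar x=\exp(-\kappa tN)\bar x$ for $x\in D$. As $A\otimes T$ is stable under $s$, (1) shows that the matrix of $\exp(-\kappa tN)$ in a basis of $D^\circ$ has entries in $p^{-c}t^{-m}A$. Its logarithm is a sum of fewer than $d$ terms, so $t^{md+1}N$ has entries in $p^{-c}A$. By \eqref{t}, $p^cND^\circ\subset D^\circ$. Hence $\exp(\pm\ell N)$ has entries in $p^{-c}A'$.

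Let $(e_j)$ be an $O_K$-basis of $\cD(T)$ adapted to the Hodge filtration, with $e_j$ of degree $h_j$. By (1) and the above,
$$p^ce_j\in A'\otimes T,\qquad p^ct^mT\subset\sum_jA'e_j.$$
The first inclusion gives the first assertion. Now suppose that $x=\sum x_je_j$ lies in $(A+\Fil^r)\otimes T$. We have $\Fil^r\otimes T=\bigoplus_j\Fil^{r-h_j}e_j$. So the second inclusion gives $p^ct^mx_j\in A'$ whenever $h_j<r$, and \eqref{t} bounds these $x_j$.
\end{proof}

\begin{prop}\label{local}
Let $0<r\le m$, and let $\cD_r$ be the image of $\cD(T)$ in $D_\dR(V)/\Fil^r$. Then $[\det_{\Z_p}\cD_r:L_r(T)]$ is bounded in absolute value in terms of $[K:\Q_p]$, $d$ and $m$ only.
\end{prop}

\begin{proof}
We now allow $c$ to depend on $[K:\Q_p]$. The number $\nu$ of Proposition \ref{det} is at most $md[K:\Q_p]$. So it suffices to show that $X(T(r))\sim R\otimes\cD_r$. Identify $T(r)$ with $t^rT$, and put $\varphi_r=p^{-r}\varphi$. The algebra $K_n=F_n\otimes K$ is a product of unramified extensions of $K$. We apply Lemma \ref{norms} to each factor; the constants do not depend on $n$.

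Let $x\in O_n\otimes\cD_r$. By Lemma \ref{norms} (2), $x$ is represented modulo $\Fil^r$ by some $y\in p^{-c}A\otimes T$. Since $A\subset(1-\varphi_r)\Fil^rA$ (\cite[5.3.6]{Fo}), we may arrange that $\varphi_ry=y$. The Bloch--Kato exponential of $x$ is the class of $s\mapsto(s-1)y$. By \eqref{t}, this cocycle has values in $p^{-c}T(r)$. Thus, for $x\in\cD_r$, the image of $p^c\Exp(x)$ in $H^1(K_n,V(r))$ has a non-empty finite set of lifts to $H^1(K_n,T(r))$. A compatible system of lifts is an element of $I(T(r))$ which differs from $p^c\Exp(x)$ by $\La$-torsion. Hence $p^cR\otimes\cD_r\subset X(T(r))$.

For the other inclusion, let $P=\det_{\Q_p}(1-\gamma\varphi_r\mid D)$. This polynomial in $\gamma$ has constant term $1$, so $P^{-1}\in R$. On $\La\otimes(D\oplus\tg(V(r)))$ define
$$\Theta(z,x)=Px-\iota\bigl(P(1-\gamma\varphi_r)^{-1}z\bigr).$$
This map kills $(1-\gamma\varphi_r,\iota)(\La\otimes D)$. Since $D^\circ$ is stable under $\varphi$, it sends $\La\otimes(D^\circ\oplus\cD_r)$ into $p^{-c}\La\otimes\cD_r$. Let $y\in I_f(T(r))$, and write $y=\alpha(z,x)$. Then $Py=\Exp\Theta(z,x)$. It is therefore enough to show that, for every $n$, the image $\Theta(z_n,x_n)$ of $\Theta(z,x)$ at level $n$ lies in $p^{-c}O_n\otimes\cD_r$.

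The image of $y$ in $H^1_f(K_n,T(r))$ defines a semi-stable extension
$$0\to T\to\tilde T\to\Z_p(-r)\to0$$
over $K_n$. By the definition of \eqref{BK}, the basis $1$ of $D_\crys(\Q_p(-r))$ has a lift $\delta\in D_\crys(\tilde V)$ such that
$$(z_n,x_n)=\pm\bigl((1-\varphi_r)\delta,\ \delta\bmod\Fil^r\bigr).$$
Here we use $D_\dR(\tilde V)/\Fil^r=D_\dR(V)/\Fil^r$ over $K_n$. The value of $\Theta$ is unchanged if $\delta$ is replaced by any other lift of $1$ in $D_\st(\tilde V)$.

Apply Lemma \ref{norms} (1) to $\tilde T$, project to $\Z_p(-r)$, and use \eqref{t}. This shows that $1$ has a lift $\delta'$ in $p^{-c}D^\circ(\tilde T)$. Since $T$ is a direct summand of the $\Z_p$-module $\tilde T$, we get $(1-\varphi_r)\delta'\in p^{-c}O_n\otimes D^\circ$. For the same reason, the first half of Lemma \ref{norms} (2) for $\tilde T$ and the second half for $T$ show that $\delta'\bmod\Fil^r$ lies in $p^{-c}O_n\otimes\cD_r$. This gives the required bound.
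\end{proof}

\section{Heights of motives}

\begin{para}
We recall the definition in \cite[\S3]{Ka1}. The type $\Phi$ of a motive consists of its weight and its Hodge numbers. Fix integers $a,b$ which are admissible for $\Phi$, that is, $\gr^rM_\dR=0$ unless $a\le r<b$. Let $M$ be a $\Z$-motive over $\Q$. The lattices
$$\Bigl(\bigotimes_{a<r<b}L_r(T_p)^{-1}\Bigr)\otimes L_b(T_p)^{\otimes(b-1)}$$
define a $\Z$-lattice in $L(M)=\bigotimes_r(\det\gr^rM_\dR)^{\otimes r}$. If $s$ is a basis of it, then $h(M)=-\log|s|$, for the metric of \ref{metric}. Over a number field $K$, the height is that of the Weil restriction to $\Q$.
\end{para}

\begin{thm}\label{isog}
Let $M$ be any $\Z$-motive over a number field $K$. Then $h$ takes only finitely many values on the $\Z$-motives over $K$ isogenous to $M$.
\end{thm}

\begin{proof}
By Weil restriction, we may assume $K=\Q$. For $G_\Q$-stable lattices $U,U'$ in a subquotient $V$ of $T_p[1/p]$, put
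$$\delta(U,U')=(b-1)[L_b(U):L_b(U')]-\sum_{a<r<b}[L_r(U):L_r(U')]-\frac w2[U:U'].$$
Then $\delta$ has values in $\frac12\Z$, and $\delta(U,U'')=\delta(U,U')+\delta(U',U'')$. By \ref{metric},
\begin{equation}\label{change}
h(M,T')-h(M,T)=-\sum_p\delta(T_p,T'_p)\log p.
\end{equation}
It suffices to show that $\delta$ is bounded for each $p$, and that $\delta(T_p,T_p')=0$ for all $T'$ when $p$ is large.

Fix $p$. By \cite[Lemma 4.5]{Ka1}, we have $\sum_rr\dim\gr^rD_\dR(V)=w\dim(V)/2$. This says that $\delta(U,pU)=0$. If $V$ is irreducible, it has finitely many stable lattices up to scalars, so $\delta$ is bounded on $V$.

Otherwise take an exact sequence $0\to V_1\to V\to V_2\to0$ with $V_i\ne0$. Let $U_i,U'_i$ be the induced lattices in $V_i$. All these lattices are modules over the image $\cA$ of $\Z_p[G_\Q]$ in $\End(T_p)$. Apply Lemma \ref{almost} to $G_{\Q_p}\to\cA^\times$ twisted by the $r$-th power of the cyclotomic character. It shows that the cokernel of $X(U(r))\to X(U_2(r))$ has length bounded independently of $U$. The kernel is $X(U_1(r))$. By Proposition \ref{det},
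$$\delta(U,U')-\delta(U_1,U'_1)-\delta(U_2,U'_2)$$
is bounded. Induction on $\dim V$ shows that $\delta$ is bounded.

We turn to large $p$. The motive $M$ is a direct summand of a sum of Tate twists of cohomology groups of smooth projective varieties. Let $\Sigma$ be a finite set of primes outside which these varieties have good reduction, and fix a prime $q\notin\Sigma$. By Deligne's theorem, the eigenvalues of the geometric Frobenius at $q$ on $T_p$, for $p\ne q$, lie in a finite set $\Omega$ of Weil numbers of weight $w$ which does not depend on $p$. By de Jong's theorem (\cite[Proposition 6.3.2]{Be}), there is $k\ge1$ such that the $k$-th power of every inertia element at a prime of $\Sigma$ is unipotent on $T_p$, for all $p\notin\Sigma$.

Let $p\notin\Sigma\cup\{q\}$ and $p>b-a+2$. It suffices to treat stable lattices with $pU\subset U'\subset U$ in $T_p[1/p]$. Put
$$n=\dim_{\F_p}U/U',\qquad s=\sum_rr\dim_{\F_p}\gr^r(\cD(U)/\cD(U')).$$
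By \ref{FL} and the strictness of morphisms of Fontaine--Laffaille modules, $\delta(U,U')=s-wn/2$. Let $\chi$ be the cyclotomic character modulo $p$. By \cite[Th\'eor\`eme 5.3]{FL}, the character $\chi^s\det(U/U')$ is unramified at $p$. Its $k$-th power is then unramified at all primes, hence trivial. Evaluation at $q$ gives
$$(\alpha_1\cdots\alpha_n)^k\equiv q^{sk}$$
modulo a prime above $p$, for some $\alpha_i\in\Omega$. Both sides range over finite sets which do not depend on $p$. So for large $p$ they are equal, and their absolute values give $s=wn/2$.
\end{proof}

For the isogenies considered in \cite[Proposition 4.6]{Ka1}, there is an exact formula at every prime.

\begin{prop}
Let $T_p\to U$ be a surjection of $G_K$-lattices, and let $M^{(n)}$ be the $\Z$-motive with lattice $\ker(T\to U/p^nU)$. After Weil restriction to $\Q$, let $C_r$ be the cokernel of $X(T_p(r))\to X(U(r))$. Then
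$$h(M^{(n)})=h(M)-\log p\sum_{a<r<b}\length_R(C_r/p^nC_r).$$
In particular, $h(M^{(n)})$ is non-increasing and eventually constant.
\end{prop}

\begin{proof}
By the exactness of $I(\ )_R$, the lattice $X(T_p^{(n)}(r))$ is the inverse image of $p^nX(U(r))$ in $X(T_p(r))$. Its colength is $n\operatorname{rank}X(U(r))-\length(C_r/p^nC_r)$. Each $C_r$ has finite length, and $C_b=0$ by \ref{X}. Now use Proposition \ref{det}, formula \eqref{change} and $\delta(U,pU)=0$.
\end{proof}

The number $\nu(V)$ in Proposition \ref{det} cancels within an isogeny class. It involves $D_\crys$ and not $D_\st$, and so it produces a conductor term when the motive varies.

\begin{thm}\label{elliptic}
Fix a number field $K$ and integers $k\ge1$, $m$, $a\le-m$ and $b>k-m$. Put
$$\kappa=\frac12\sum_{\lambda=1-m}^{k-m}\bigl(b(b-1)-\lambda(\lambda-1)\bigr).$$
Let $\Sigma$ be the set of primes which are at most $b-a+2$ or ramify in $K$. Let $E$ range over the semi-stable elliptic curves over $\Q$ with bad reduction at every prime of $\Sigma$. Let $M_E$ be $\Sym^kH^1(E)(m)$ over $K$, with its natural lattice. Then
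$$h(M_E)=[K:\Q]\left(\binom{k+2}{3}h_F(E)-\kappa\log N_E\right)+O(1).$$
\end{thm}

\begin{proof}
First let $K=\Q$. Let $\omega$ be a N\'eron differential, and let $\eta\in\gr^0H^1_\dR(E)$ be dual to it. Let $\varepsilon_r$ be the basis of $\det(M_\dR/\Fil^r)$ given by the monomials $\omega^j\eta^{k-j}$ with $j-m<r$. If $p\nmid N_E$, then $p\notin\Sigma$, and $\cD(T_p)=\Sym^kH^1_\dR(E/\Z_p)$ by \cite[2.7]{Ka1} applied to $E^k$. So $L_r(T_p)=\Z_p\varepsilon_r$ by \ref{FL}.

Let $p\mid N_E$. The Tate uniformization gives an increasing filtration of $T_p(r)$ with graded pieces $\Z_p(\psi)(m+r-j)$, for $0\le j\le k$. Here $\psi$ is unramified and $\psi^2=1$. The form $\omega$ pulls back to a unit multiple of $dz/z$. Together with the Weil pairing, this shows that $\omega^j\eta^{k-j}$ is a basis of the standard lattice in $D_\dR$ of the $j$-th piece. By the standard lattice for $\Z_p(\psi)(i)$ we mean $(t^{-i}W(\bar\F_p)\otimes\Z_p(\psi)(i))^G$.

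Let $T^+\subset T_p(r)$ be the step of the filtration formed by the pieces with $j<m+r$. The quotient has $\tg=0$. By \ref{X}, $X(T_p(r))=X(T^+)$, and $X$ is exact on the filtration of $T^+$. Suppose $p\notin\Sigma$. By \ref{FL} and Proposition \ref{det}, $X(\Z_p(\psi)(i))$ is generated by $p^i$ times the standard lattice, for $0<i\le b-a$. Writing $x_+=\max(x,0)$, we get
$${\det}_RX(T_p(r))=p^{\sum_{j=0}^k(m+r-j)_+}R\,\varepsilon_r.$$
The monodromy operator has a single Jordan block. So $D_\crys$ is the line coming from the piece $j=0$, and $\nu=(m+r)_+$. By Proposition \ref{det},
$$L_r(T_p)=p^{\sum_{\lambda=1-m}^{k-m}(r-\lambda)_+}\,\Z_p\varepsilon_r.$$
For $p\in\Sigma$ the same formula holds up to a bounded power of $p$, since only finitely many graded pieces occur. Now
$$(b-1)(b-\lambda)-\sum_{\lambda<r<b}(r-\lambda)=\tfrac12\bigl(b(b-1)-\lambda(\lambda-1)\bigr).$$
So, up to a bounded factor, the lattice in $L(M_E)$ has the basis $N_E^\kappa\varepsilon$, with $\varepsilon$ as in Lemma \ref{arch}. As $h_F(E)=-\log\|\omega\|$ up to a constant, that lemma gives the formula.

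For general $K$, the Weil restriction is the tensor product with a fixed permutation representation of rank $[K:\Q]$, which is unramified outside $\Sigma$. Tensoring the above filtration with it multiplies all exponents by $[K:\Q]$, again up to bounded terms.
\end{proof}

\begin{cor}\label{false}
If $12\kappa>\binom{k+2}{3}$, then $h$ is unbounded below on the semi-stable $\Z$-motives over $K$ of the type of $M_E$. So \cite[Conjecture 4.2]{Ka1} fails for this type.

The inequality holds for any $k,m$ if $b$ is large. It holds for all admissible $a,b$ if $5k+18w+10>0$, where $w=k-2m$. This includes $H^1(E)$, and it includes types of every weight.
\end{cor}

\begin{proof}
The curve $y^2+xy=x^3+n$ has $c_4=1$ and $\Delta=-n(1+432n)$. So this equation is minimal and the curve is semi-stable. By the elementary square-free sieve for two linear forms, there are infinitely many $n>0$ divisible by all primes of $\Sigma$ for which $\Delta$ is square-free. For these, $N_E=|\Delta|$. The quantity $|\Delta|\cdot\|\omega\|^{12}$ is a positive continuous function of the $j$-invariant, which is $1/\Delta$ and tends to $0$. Hence $h_F(E)=\frac1{12}\log N_E+O(1)$, and $h(M_E)\to-\infty$.

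Clearly $\kappa\to\infty$ with $b$. If $5k+18w+10>0$, the least admissible $b$ is $(k+w)/2+1\ge1$, and $\kappa$ increases with $b$ from there on. At this least value, $12\kappa=k(k+1)(k+3w+2)$, which exceeds $\binom{k+2}{3}$.
\end{proof}

For $H_1(E)$ with $(a,b)=(-1,1)$ we have $\kappa=0$, in agreement with \cite[3.5]{Ka1}. For $H^1(E)$ with $(a,b)=(0,2)$ we have $\kappa=1$. This is the example in (C).

\begin{para}
Let $M$ be a semi-stable $\Z$-motive over $K$, and form $L(M)$ with determinants over $K$. The height $h_\star(M)=\log H_\star(M)$ of \cite[\S1.4]{Ka2} is half the Arakelov degree of
$$\bigotimes_r\bigl(\det\gr^rM_\dR\otimes(\det\gr^{w-r}M_\dR)^{-1}\bigr)^{\otimes r}=L(M)^{\otimes2}\otimes(\det M_\dR)^{\otimes-w}.$$
At a finite place one uses the lattice $\cD(T_p)$ of \ref{ss}, which is unchanged by Tate twists, with the filtration induced from $M_\dR$. At an infinite place the metric is the product of the metric of \ref{metric} and the metric on $\det M_\dR$ in which a Betti basis has norm $1$.
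\end{para}

\begin{thm}\label{compare}
There is a constant $C$, depending only on $K,\Phi,a,b$, such that
$$|h(M)-h_\star(M)|\le C(1+n(M))$$
for all semi-stable $\Z$-motives $M$ of type $\Phi$ over $K$.
\end{thm}

\begin{proof}
Let $h'(M)$ be the Arakelov degree over $K$ of $L(M)$, with the lattices coming from the $\cD(T_p)$. Let $d$ be the rank of $M$. A polarization gives an isomorphism $(\det M)^{\otimes2}\cong\Q(-wd)$, and a rational multiple of it identifies $(\det T)^{\otimes2}$ with $\hat\Z(-wd)$. The functor $\cD$ commutes with tensor operations (\cite[\S1.3]{Ka2}). So the degree of $\det M_\dR$ depends only on $K$ and $\Phi$, and $h'-h_\star$ is constant.

Taking determinants over $\Q$ instead of $K$ changes $h'$ by a fixed multiple of the logarithm of the discriminant of $K$. The remaining difference between $h$ and $h'$ is a sum over the finite places $v$. The term at $v\mid p$ is $\log p$ times a fixed linear combination of the indices in Proposition \ref{local} for $T_p(a)$, with $m=b-a$. It is therefore $O(\log p)$. By \ref{FL}, it vanishes if $M$ has good reduction at $v$, the place $v$ is unramified, and $p>b-a+2$.
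\end{proof}

For $H^1(E)$, the height $h_\star$ is the Faltings height up to a constant. So $h-h_\star=-n(M)+O(1)$ in the example of (C).

\section{Finiteness and the Tate conjecture}

\begin{thm}\label{tate}
Let $M=(M,T)$ be any $\Z$-motive over a number field $K$, and take any admissible $a,b$. The following conditions are equivalent.

\smallskip

(i) For each $c$, there are only finitely many isomorphism classes of $\Z$-motives isogenous to $M\oplus M$ with height at most $c$.

\smallskip

(ii) For each $n$, there are only finitely many isomorphism classes of $\Z$-motives isogenous to $M^{\oplus n}$.

\smallskip

(iii) For every prime $p$, the $G_K$-module $T_p[1/p]$ is semisimple and
$$\Z_p\otimes\End(M)\overset{\cong}\to\End_{G_K}(T_p).$$
For almost all $p$, the $G_K$-module $T/pT$ is semisimple and $\End(M)/p\overset{\cong}\to\End_{G_K}(T/pT)$.
\end{thm}

\begin{proof}
Put $\cO=\End(M)$. This is an order in a semisimple $\Q$-algebra, and $\cO/p$ acts faithfully on $T/pT$ for every $p$. Clearly (ii) implies (i).

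We use the following remark. Let $V$ be a finite dimensional representation of a group over a field, and let $B$ be a semisimple algebra of equivariant endomorphisms of $V$. Suppose that every stable subspace of $V^2$ is $uV^2$ for some $u\in M_2(B)$. Then $V$ is semisimple and $B$ is its full endomorphism algebra. Indeed, $u$ can be taken idempotent, so each stable subspace has a stable complement. Also, the graph of an equivariant endomorphism is stable under the commutant of $B$, so the endomorphism lies in the double commutant, which is $B$.

Assume (i). By Theorem \ref{isog}, the isogeny class of $M\oplus M$ contains finitely many isomorphism classes. So there is an integer $q\ge1$ such that, for each stable lattice $T'\subset T^2$, some $u\in M_2(\cO)$ satisfies
$$qT'\subset u(T^2)\subset T'.$$
Let $V=T_p[1/p]$, and let $W\subset V^2$ be a stable subspace. Take for $T'$ the lattice with $p$-component $(W\cap T_p^2)+p^nT_p^2$ which equals $T^2$ away from $p$. We obtain elements $u_n$. Let $u$ be a limit point of them in $M_2(\Z_p\otimes\cO)$. By compactness, $q(W\cap T_p^2)\subset u(T_p^2)\subset W$, so $uV^2=W$. By the remark, $V$ is semisimple and $\Q_p\otimes\cO=\End_{G_K}(V)$. The statement for $T_p$ follows, since $\cO/p$ acts faithfully.

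Next suppose that $p\nmid q$ and that $\cO/p$ is semisimple. This excludes finitely many $p$. For a stable subspace $W\subset(T/pT)^2$, take for $T'$ its inverse image in $T^2$. Then $W=u(T/pT)^2$, and the remark applies again. This proves (iii).

Assume (iii). Let $\mathcal C$ be the commutant of $\cO$ in the endomorphism ring of a Betti lattice of $M$. It is an order in a semisimple $\Q$-algebra, so $\Z_p\otimes\mathcal C$ is a maximal order for almost all $p$. The image $\cA_p$ of $\Z_p[G_K]$ in $\End(T_p)$ lies in $\Z_p\otimes\mathcal C$. By (iii) and the double commutant theorem, $\cA_p$ maps onto $\mathcal C/p$ for almost all $p$, and then $\cA_p=\Z_p\otimes\mathcal C$.

By (iii) and the Jordan--Zassenhaus theorem, $\mathrm{GL}_n(\Q_p\otimes\cO)$ has finitely many orbits on the stable lattices in $T_p^n[1/p]$. It has only one if $\cA_p$ is maximal. So the group of finite adelic points of $\mathrm{GL}_n(\Q\otimes\cO)$ has finitely many orbits on the stable $\hat\Z$-lattices, with compact open stabilizers. The finiteness of its class numbers gives (ii).
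\end{proof}

\begin{para}
In view of Corollary \ref{false}, we propose the following replacement for \cite[Conjecture 4.2]{Ka1}. By Theorem \ref{compare}, it does not depend on $a,b$, and it is equivalent to the same statement for $h_\star$. In particular, it follows from the finiteness of semi-stable motives of bounded $h_\star$.
\end{para}

\begin{conj}\label{new}
For given $K$, $\Phi$ and $c$, the semi-stable $\Z$-motives $M$ of type $\Phi$ over $K$ with $h(M)\le c$ and $n(M)\le c$ form finitely many isomorphism classes.
\end{conj}

\begin{cor}
Assume Conjecture \ref{new}. Let $M,M'$ be any $\Z$-motives of the same weight over a number field $K$. Then for every prime $p$, the $G_K$-module $T_p[1/p]$ is semisimple and
$$\Z_p\otimes\Hom(M,M')\overset{\cong}\to\Hom_{G_K}(T_p,T'_p).$$
The same statements hold modulo $p$ for almost all $p$.
\end{cor}

\begin{proof}
By \cite[Proposition 6.3.2]{Be} and the potential semi-stability of $p$-adic cohomology, $M\oplus M'$ becomes semi-stable over a finite Galois extension $K'$ of $K$. The function $n$ is constant on isogeny classes. So $M\oplus M'$ satisfies condition (i) of Theorem \ref{tate} over $K'$, and hence condition (iii). Semisimplicity passes from $G_{K'}$ to $G_K$, and the isomorphisms descend by taking $\Gal(K'/K)$-invariants. For the statements modulo $p$, we omit the primes dividing $[K':K]$.
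\end{proof}

\begin{thebibliography}{Ka2}

\bibitem[An]{An} Y. Andr\'e, Pour une th\'eorie inconditionnelle des motifs, Publ. Math. IH\'ES 83 (1996).

\bibitem[Be]{Be} P. Berthelot, Alt\'erations de vari\'et\'es alg\'ebriques (d'apr\`es A. J. de Jong), S\'em. Bourbaki 815, Ast\'erisque 241 (1997).

\bibitem[BK]{BK} S. Bloch and K. Kato, $L$-functions and Tamagawa numbers of motives, The Grothendieck Festschrift I, Birkh\"auser (1990).

\bibitem[Br]{Br} C. Breuil, Repr\'esentations $p$-adiques semi-stables et transversalit\'e de Griffiths, Math. Ann. 307 (1997).

\bibitem[Fa]{Fa} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, Invent. Math. 73 (1983).

\bibitem[Fo]{Fo} J.-M. Fontaine, Le corps des p\'eriodes $p$-adiques, Ast\'erisque 223 (1994).

\bibitem[FL]{FL} J.-M. Fontaine and G. Laffaille, Construction de repr\'esentations $p$-adiques, Ann. Sci. \'ENS 15 (1982).

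\bibitem[Ka1]{Ka1} K. Kato, Heights of motives, arXiv:1306.5691; Proc. Japan Acad. Ser. A 90 (2014). Definitions and numbering refer to the arXiv text.

\bibitem[Ka2]{Ka2} K. Kato, Height functions for motives, Selecta Math. 24 (2018); arXiv:1701.07082.

\bibitem[Ki]{Ki} M. Kisin, Crystalline representations and $F$-crystals, Algebraic geometry and number theory, Progr. Math. 253 (2006).

\bibitem[Ko]{Ko} T. Koshikawa, On heights of motives with semistable reduction, arXiv:1505.01873.

\bibitem[Lin]{Lin} A. Lin, Finiteness of heights in isogeny classes of motives with semistable reduction, arXiv:2510.10403.

\bibitem[Liu]{Liu} T. Liu, Compatibility of Kisin modules for different uniformizers, J. reine angew. Math. 740 (2018); arXiv:1302.1888.

\bibitem[LZ]{LZ} D. Loeffler and S. L. Zerbes, Iwasawa theory and $p$-adic $L$-functions over $\Z_p^2$-extensions, Int. J. Number Theory 10 (2014).

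\bibitem[PR]{PR} B. Perrin-Riou, Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques sur un corps local, Invent. Math. 115 (1994).

\bibitem[Wa]{Wa} X. Wan, Iwasawa main conjecture for non-ordinary modular forms, arXiv:1607.07729.

\bibitem[Za]{Za} Yu. G. Zarhin, A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction, Invent. Math. 79 (1985).

\end{thebibliography}

\end{document}
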